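\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Db}{\overline D}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\La}{\acute{\mathcal L}}
\newcommand{\Ea}{\acute{\mathcal E}}
\newcommand{\Ua}{\acute U}
\newcommand{\bW}{\mathbf W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cleq}{\preccurlyeq}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\par\smallskip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Stability for a formally determined hyperbolic inverse problem with space and time dependent coefficients in a bounded domain}
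\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the space and time dependent lower order coefficients of a wave operator in a bounded domain with a reflecting boundary. The inputs are delayed plane waves from finitely many directions, and only the final state is measured. Krishnan, Rakesh and Senapati proved stability for this problem in free space and left the bounded case open. We prove Lipschitz stability in a negative Sobolev norm, up to gauge, on any smooth domain, under an illumination condition on the directions. For complex coefficients and generic directions in dimension $n\ge2$ the condition is also necessary: stability holds exactly when every open hemisphere contains $n+1$ of the directions, and the smallest such sets have $3n+1$ elements.
\end{abstract}

\section{Introduction}

Let $D\subset\{|x|<R\}$ be a domain in $\R^n$, $n\ge1$, with smooth boundary and outward unit normal $\nu$. Fix $T>0$ and put $Q=\Db\times(-\infty,T]$, $\Sigma=\pa D\times(-\infty,T]$. Throughout, the coefficients $a$, $b=(b^1,\dots,b^n)$, $c$ are smooth, real or complex valued functions on $Q$ which vanish for $t\le0$. They define the operator
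\[
\cL=\cL_{a,b,c}=(\pa_t-a)^2-(\nabla-b)^2+c=\Box-2a\pa_t+2b\cdot\nabla+q,
\]
where $q=c-a_t+\nabla\cdot b+a^2-b\cdot b$, and the one-form $\eta=a\,dt+b\cdot dx$.

For a unit vector $\omega$ write $s=s_\omega=t-x\cdot\omega$. Given a delay $\tau\in\R$, let $U(x,t;\omega,\tau)$ solve the IBVP
\begin{equation}\label{eq:U}
\cL U=0\ \text{ in }Q,\qquad U=H(s_\omega-\tau)\ \text{ on }\Sigma\text{ and for }t\le0,
\end{equation}
where $H$ is the Heaviside function. For a finite set $\Omega$ of directions we study the forward map
\[
\mathcal F:(a,b,c)\mapsto[U,U_t](x,T;\omega,\tau)\big|_{x\in D,\ \omega\in\Omega,\ \tau\in[-R,T+R]}.
\]
The inputs do not depend on the coefficients, and nothing is measured on $\Sigma$. The data and the unknowns are both functions of $n+1$ variables, so the problem is formally determined.

Most results for time dependent coefficients in a bounded domain concern overdetermined problems, in which the input ranges over all functions on some part of the boundary. See \cite{Is,FIKO} for uniqueness and \cite{Ki,BB} for stability, which is of logarithmic type. Feizmohammadi and Kian \cite{FK} obtain uniqueness from one specially built boundary source which encodes a dense family of light rays.

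The study of formally determined problems by Carleman estimates began with Bukhgeim and Klibanov \cite{BK}. Their method was adapted to plane wave sources and time independent coefficients in \cite{RS,MPS}. The work closest to ours is that of Krishnan, Rakesh and Senapati \cite{KRS1}, who treat $\mathcal F$ with $D$ replaced by $\R^n$ and compactly supported real coefficients. They prove Lipschitz stability in $L^2$ for $q$ from one direction, and for $a,b$, given $q$, from $n+1$ directions. With $n+1$ directions they also recover $d\eta$ and $c$. Uniqueness then requires two integral conditions on $a,b$, and stability requires the final values of the solution $\psi$ of $\Box\psi=c-a_t+\nabla\cdot b$ as extra data. The method has since been extended to point sources \cite{KRS2}, to Lorentzian metrics \cite{ORS2} (see also \cite{ORS1}), and to potentials on Lorentzian manifolds \cite{FO}.

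In the formally determined results of \cite{KRS1,KRS2,ORS1,ORS2,FO} the measured waves never meet a reflecting boundary. The authors of \cite{KRS1} single this out as the weakness of their method. Reflections are a real obstacle. Their proofs need $U$ to be smooth behind the front $s=\tau$, whereas the solution of \eqref{eq:U} in general has reflected and diffracted fronts, with caustics. We prove stability for the bounded domain problem, and we show that reflections change the number of directions required.

We need one geometric notion. A direction $\omega$ \emph{illuminates} $x\in\Db$ if
\[
x=y+\ell\omega,\qquad y\in\pa D,\quad \ell\ge0,\quad \omega\cdot\nu(y)<0,\qquad y+r\omega\in D\ \text{ for }0<r\le\ell .
\]
A boundary point $x$ is thus illuminated exactly when $\omega\cdot\nu(x)<0$. If $D$ is convex, every direction illuminates every interior point.

We begin with two facts about the forward problem. We write $z=(x,t)$, and all norms on $Q$ are taken over $0\le t\le T$. For $F\in C^\infty(\R)$, let $U_F$ be the smooth solution of \eqref{eq:U} with $F(s)$ in place of $H(s-\tau)$.

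\begin{prop}[The Heaviside function solution]\label{prop:U}
The pair $[U,U_t]$ is a bounded and $\frac12$-H\"older function of $\tau$ with values in $C([0,T];L^2(D)\times H^{-1}(D))$. If $F$ vanishes near $-\infty$ and $F'\in C_c^\infty(\R)$, then $\int F'(\tau)U\,d\tau=U_F$.

If $W(z,\tau)$ is smooth on $Q\times\R$ and vanishes for $\tau$ outside a fixed bounded interval, then $\int W\,\pa_z^\beta U\,d\tau$ is smooth on $Q$ and can be differentiated by the Leibniz rule. Its $C^k$ norm is at most $C\|W\|_{C^{k'}}$, with $k'$ depending on $k,\beta,n$. It vanishes at $z$ if $W(z,\tau)=0$ for all $\tau\le s(z)$.
\end{prop}

\begin{prop}[The front at an illuminated point]\label{prop:front}
Suppose $\omega$ illuminates $x_0\in\Db$. There is an $r>0$, independent of the coefficients, such that
\[
U=u(z,\tau)H(s-\tau)\qquad\text{for }z\in Q,\quad |x-x_0|<r,\quad \tau>s-r,
\]
where $u$ is smooth for $\tau\le s$. The function $\alpha(z)=u(z,s(z))$ does not vanish, and all derivatives of $u$ and $1/\alpha$ are bounded.
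\end{prop}

Each bound in these propositions depends on the coefficients only through an upper bound for finitely many of their derivatives.

The problem has a gauge invariance. Suppose $\phi$ vanishes on $\Sigma$ and for $t\le0$, and $\phi=\phi_t=0$ on $t=T$. Replacing $\eta$ by $\eta+d\phi$ changes $U$ into $e^\phi U$ and leaves the data unchanged. So when all coefficients are unknown we aim to recover $d\eta$ and $c$.

We now state our results. An acute accent marks quantities associated with a second set of coefficients $\acute a,\acute b,\acute c$. We measure the difference of the data by
\[
\cD=\sum_{\omega\in\Omega}\int_{-R}^{T+R}\|(U-\Ua)(\cdot,T;\omega,\tau)\|_{L^2(D)}+\|(U_t-\Ua_t)(\cdot,T;\omega,\tau)\|_{H^{-1}(D)}\,d\tau,
\]
which is finite by Proposition \ref{prop:U}. The space $H^{-m}$ is the dual of $H^m_0(D\times(0,T))$. In the first two theorems, $K\subset\Db$ is a compact set and \emph{the differences of the coefficients are supported in $K\times[0,T]$}. The choice $K=\Db$, which imposes no restriction, is allowed. The integers $m,N$ depend only on $D,T,K,\Omega$, and $C$ depends on these and on the arbitrary bound $M$.

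\begin{theorem}[Stability for $q$, given $a,b$]\label{thm:q}
Suppose each point of $K$ is illuminated by some direction in $\Omega$. There are $m,N$ such that, if $(a,b)=(\acute a,\acute b)$ and $\|[a,b,q,\acute q]\|_{C^N}\le M$, then
\[
\|q-\acute q\|_{H^{-m}}\le C\cD .
\]
\end{theorem}

\begin{theorem}[Stability for $d\eta$ and $c$]\label{thm:abc}
Suppose each point of $K$ is illuminated by $n+1$ affinely independent directions in $\Omega$. There are $m,N$ such that, if $\|[a,b,c,\acute a,\acute b,\acute c]\|_{C^N}\le M$, then
\begin{equation}\label{eq:main}
\|[c-\acute c,\ d\eta-d\acute\eta]\|_{H^{-m}}\le C\cD .
\end{equation}
If moreover $q=\acute q$, then $\|[a-\acute a,b-\acute b]\|_{H^{-m}}\le C\cD$.
\end{theorem}

Both theorems imply uniqueness. By interpolation of Sobolev spaces on $D\times(0,T)$ they also give H\"older stability in strong norms, with every exponent below one. For instance, given $k$ and $\theta\in(0,1)$, \eqref{eq:main} yields
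\[
\|[c-\acute c,\ d\eta-d\acute\eta]\|_{C^k}\le C\cD^{\theta}
\]
once $N$ is large enough.

If $D$ is convex and $K\subset D$, then one direction suffices in Theorem \ref{thm:q}, and any $n+1$ affinely independent directions suffice in Theorem \ref{thm:abc}. The free space problem of \cite{KRS1} is the case of a large ball $D$. Even there, Theorem \ref{thm:abc} needs neither the integral conditions nor the extra data $\psi$.

When the coefficients are unknown up to $\pa D$, more directions are needed. Where a wave leaves $D$, the scattering of the incident wave can cancel that of the reflected wave.

\begin{theorem}[Instability without illumination]\label{thm:unstable}
Let $n\ge2$, let $\nu_0$ be a unit vector orthogonal to no element of $\Omega$, and put $\Omega_-=\{\omega\in\Omega:\omega\cdot\nu_0<0\}$. Let $m,N$ be any nonnegative integers and $\frac12<\theta\le1$.
\begin{itemize}
\item[(i)] If $\Omega_-$ is empty, there is a family of pairs of coefficients, bounded in $C^N$ and with $(a,b)=(\acute a,\acute b)$, on which no estimate $\|q-\acute q\|_{H^{-m}}\le C\cD^\theta$ holds.
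\item[(ii)] If $\Omega_-$ lies in an affine hyperplane, there is a family of pairs, bounded in $C^N$ and with $q=\acute q=0$, on which no estimate $\|d\eta-d\acute\eta\|_{H^{-m}}\le C\cD^\theta$ holds.
\item[(iii)] If $n\ge3$, $D$ is the unit ball and $\Omega$ consists of one direction, there is a family as in (i) with real coefficients.
\end{itemize}
\end{theorem}

Applying this to $\pm\nu_0$ shows that, for complex coefficients, $K=\Db$ and $n\ge2$, the sets of directions used in \cite{KRS1} fail on every bounded domain.

Together the three theorems give a characterization. Call $\Omega$ \emph{stable for $q$} if the conclusion of Theorem \ref{thm:q} holds with $K=\Db$ for complex coefficients, and \emph{stable for $(a,b,c)$} if \eqref{eq:main} does. Say that $\Omega$ is in \emph{general position} if any $n$ or fewer of its elements are linearly independent and any $n+1$ are affinely independent.

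\begin{theorem}[The stable sets of directions]\label{thm:sharp}
Let $n\ge2$. The following hold for almost every $\Omega$ of each cardinality, and, if $D$ is convex, for every $\Omega$ in general position.
\begin{itemize}
\item[(i)] $\Omega$ is stable for $q$ if and only if every open hemisphere contains an element of $\Omega$.
\item[(ii)] $\Omega$ is stable for $(a,b,c)$ if and only if every open hemisphere contains at least $n+1$ elements of $\Omega$.
\end{itemize}
On every $D$, the least cardinality of a stable set in general position is $n+1$ in (i) and $3n+1$ in (ii).
\end{theorem}

Our results have the following limits. The norms on both sides are weaker than in \cite{KRS1}, so we do not recover the $L^2$ estimates proved there. The data norms of \cite{KRS1} are in general infinite here, because of the reflected jumps, and with $\cD$ one cannot take $m=0$. Indeed, let $\La=\Box$ and $\cL=\Box+k^{-N-1}\chi\cos kt$, with a cutoff $\chi$. Then $k^{N+1}\Box(U-\Ua)\to0$ weakly in $L^2$ as $k\to\infty$, so $k^{N+1}\cD\to0$ by compactness. We do not determine the least $m$. We also do not know the least number of directions for real coefficients, or for sets not in general position.

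Using all delays, so that the fronts sweep out space-time, is the main idea of \cite{KRS1}. Our proof of stability can be viewed as a localized dual form of that idea, with no Carleman estimate. Density of products of solutions is a classical tool, see \cite{Is}. Here we represent each test function \emph{exactly} as an integral over $\tau$ of such products (Proposition \ref{prop:rep}). This uses the structure of $U$ only just behind the front, and a conservation law for the products replaces gauge fixing. The proof of instability uses a complex phase of the kind familiar from Gaussian beams \cite{Ra}, and the linear test of control theory \cite[Chapter 3]{Co}.

We close with notation. A bar denotes a difference: $\bar U=U-\Ua$, $\bar\eta=\eta-\acute\eta$, and so on. We write $\cleq$ for inequality up to a constant. For one-forms $\xi=\xi_0\,dt+\xi'\cdot dx$ and $\zeta=\zeta_0\,dt+\zeta'\cdot dx$ put
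\[
\ip{\xi}{\zeta}=\xi_0\zeta_0-\xi'\cdot\zeta',\qquad \dv\xi=\pa_t\xi_0-\nabla\cdot\xi' .
\]
Then $\cL=\Box-2\ip{\eta}{d\,\cdot}+q$, its transpose is $\cL'=\cL_{-a,-b,c}$, and
\begin{equation}\label{eq:prog}
\cL\big(fF(s)\big)=2\big(f_t+\omega\cdot\nabla f-(a+\omega\cdot b)f\big)F'(s)+(\cL f)F(s).
\end{equation}
For $f$ vanishing in $t\le0$, let $w=\cE f$ solve $\cL w=f$ with $w=0$ on $\Sigma$ and for $t\le0$. Define $\cE'$, $\Ea$ in the same way from $\cL'$, $\La$. Put $|f|_k(t)=\sum_{|\beta|\le k}\|\pa_z^\beta f(\cdot,t)\|_{L^2(D)}$. We use the standard estimates (see \cite{LLT} and \cite[Section 7.2]{Ev})
\begin{gather}
\sup_{t}\big(\|w\|_{L^2(D)}+\|w_t\|_{H^{-1}(D)}\big)\cleq\|f\|_{L^1(0,T;H^{-1}(D))},\label{eq:E1}\\
|w|_{k+1}(t)\cleq\int_0^t|f|_k(t')\,dt',\qquad k\ge0.\label{eq:E2}
\end{gather}
We also use finite speed of propagation: in a backward light cone, $w$ depends only on the values of $f$ in that cone.

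\section{Proofs of Theorems \ref{thm:q} and \ref{thm:abc}}

A \emph{test family} is a collection $\bW=(W_\omega)_{\omega\in\Omega}$ of smooth functions on $Q\times\R$ which vanish on $\Sigma$, for $t\le0$, and for $\tau\notin[-R,T+R+1]$, and which satisfy
\[
\cL'W_\omega=0\qquad\text{where }\tau\le s_\omega(z).
\]
Note that $\pa_\tau\bW$ is again a test family. Define the smooth function and one-form
\[
\rho[\bW]=\sum_\omega\int W_\omega\,\Ua(z;\omega,\tau)\,d\tau,\qquad
J[\bW]=\sum_\omega\int W_\omega\,d_z\Ua(z;\omega,\tau)\,d\tau .
\]
We have $\cL\bar U=-\cL\Ua=2\ip{\bar\eta}{d\Ua}-\bar q\Ua$, and we apply the identity
\[
W\cL Y-Y\cL'W=\dv(W\,dY-Y\,dW-2WY\eta)
\]
to $W=W_\omega$ and $Y=\bar U$ or $\Ua$. By Proposition \ref{prop:U}, the term $Y\cL'W$ disappears on integration in $\tau$.

Take $Y=\bar U$ and integrate also over $Q$. There is no contribution from $\Sigma$, where both $W$ and $\bar U$ vanish. The integrand on $t=T$ is $W\bar U_t-(W_t+2aW)\bar U$, and $W(\cdot,T,\tau)\in H^1_0(D)$. Hence
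\begin{equation}\label{eq:green}
\Big|\int_Q 2\ip{\bar\eta}{J[\bW]}-\bar q\,\rho[\bW]\Big|\cleq\cD\,\|\bW\|_{C^1}.
\end{equation}
Taking $Y=\Ua$ instead, we find that $(\rho,J)=(\rho[\bW],J[\bW])$ obeys the conservation law
\begin{equation}\label{eq:cons}
2\ip{\bar\eta}{J}-\bar q\rho=\dv(d\rho-2J+2\rho\eta).
\end{equation}

Call a smooth pair $(\rho,J)$ on $Q$ \emph{admissible} if it satisfies \eqref{eq:cons} and all its components vanish on $\Sigma$ and for $t\le0$. Since \eqref{eq:cons} is a wave equation for $\rho$, every smooth $J$ vanishing on $\Sigma$ and for $t\le0$ belongs to exactly one admissible pair.

We need a second form of \eqref{eq:cons}. Put
\begin{equation}\label{eq:I}
I=d\rho-2J+\rho(\eta+\acute\eta).
\end{equation}
The right side of \eqref{eq:cons} is $\dv(I+\rho\bar\eta)$. Since $\bar q=\bar c-\dv\bar\eta+\ip{\bar\eta}{\eta+\acute\eta}$, the left side is $\dv(\rho\bar\eta)-\ip{\bar\eta}{I}-\bar c\rho$. So \eqref{eq:cons} is equivalent to
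\begin{equation}\label{eq:cons2}
\dv I+\ip{\bar\eta}{I}+\bar c\rho=0 .
\end{equation}

The next result, proved in Section \ref{sec:rep}, says that the products satisfy no further constraints over $K$.

\begin{prop}\label{prop:rep}
There are integers $l,N$, depending only on $D,T,K,\Omega$, such that the following hold, with constants uniform for coefficients bounded in $C^N$.
\begin{itemize}
\item[(i)] Assume the illumination hypothesis of Theorem \ref{thm:q}. For every smooth $\rho$ vanishing on $\Sigma$ and for $t\le0$, there is a test family with $\rho[\bW]=\rho$ on $K\times[0,T]$ and $\|\bW\|_{C^1}\cleq\|\rho\|_{C^l}$.
\item[(ii)] Assume the illumination hypothesis of Theorem \ref{thm:abc}. For every admissible pair, there is a test family with $(\rho[\bW],J[\bW])=(\rho,J)$ on $K\times[0,T]$ and $\|\bW\|_{C^1}\cleq\|[\rho,J]\|_{C^l}$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:q}]
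Here $\bar\eta=0$. By \eqref{eq:green} and Proposition \ref{prop:rep}(i), $|\int\bar q\rho|\cleq\cD\|\rho\|_{C^l}$ for all $\rho\in C_c^\infty(D\times(0,T))$. Sobolev embedding completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abc}]
By \eqref{eq:green} and Proposition \ref{prop:rep}(ii), every admissible pair satisfies
\begin{equation}\label{eq:adm}
\Big|\int_Q2\ip{\bar\eta}{J}-\bar q\rho\Big|=\Big|\int_Q\dv(I+\rho\bar\eta)\Big|\cleq\cD\,\|[\rho,J]\|_{C^l}.
\end{equation}
Let $\pa_0=\pa_t$, and describe $I$ by the components $I^0=I_0$ and $I^j=-I_j$, $j\ge1$. Then \eqref{eq:cons2} reads $\sum_i(\pa_i+\bar\eta_i)I^i+\bar c\rho=0$. Take arbitrary $\rho$ and $\Psi^{ij}=-\Psi^{ji}$, $0\le i,j\le n$, in $C_c^\infty(D\times(0,T))$. Set
\[
f=\bar c\rho+\sum_{i<j}(\pa_i\bar\eta_j-\pa_j\bar\eta_i)\Psi^{ij},\qquad
I^i=\sum_j(\pa_j+\bar\eta_j)\Psi^{ij}-\delta^i_0\,w,
\]
where $w_t+\bar aw=f$ and $w=0$ for $t\le0$. The commutator of $\pa_i+\bar\eta_i$ and $\pa_j+\bar\eta_j$ is $\pa_i\bar\eta_j-\pa_j\bar\eta_i$, so \eqref{eq:cons2} holds. Define $J$ by \eqref{eq:I}. It vanishes near $\Sigma$ and for $t\le0$, so $(\rho,J)$ is admissible. Moreover
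\[
\int_Q\dv(I+\rho\bar\eta)=-\int_Dw(x,T)\,dx=-\int_Q\exp\Big(-\int_t^T\bar a(x,t')\,dt'\Big)f .
\]
By \eqref{eq:adm}, the last integral is at most $C\cD\|[\rho,\Psi]\|_{C^{l+1}}$ in modulus. The exponential and its reciprocal are bounded in $C^{l+1}$, so the exponential can be absorbed into $\rho$ and $\Psi$. This proves \eqref{eq:main}.

If $\bar q=0$, take any $J\in C_c^\infty(D\times(0,T))$ and solve \eqref{eq:cons} for $\rho$. Then \eqref{eq:adm} and \eqref{eq:E2} give $|\int\ip{\bar\eta}{J}|\cleq\cD\|J\|_{H^m}$ for $m$ large enough.
\end{proof}

\section{Proof of Theorem \ref{thm:unstable}}

Put $\Omega_+=\Omega\setminus\Omega_-$. In case (i) let $X$ be the identity operator. In case (ii) let $X\neq0$ be a real constant vector field on $\R^{n+1}$ with $Xs_\omega=0$ for all $\omega\in\Omega_-$. We shall take $\cL=\La+\lambda gX$, where $g$ concentrates at a point of $\Sigma$ and $\La$ is chosen to make $g$ almost invisible.

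We fix a large integer $p$ and let $h\downarrow0$. We first study the profiles $F(s)=e^{i\mu s}$, $\mu\in\R$, writing $\ep=1/(i\mu)$. Constants may depend on $p$, but not on $h$ or $\mu$. For a phase $\varphi$ put
\[
\cT_\varphi=2\ip{d\varphi}{d\,\cdot}+\Box\varphi,\qquad
(\sigma_\varphi,X_\varphi)=\begin{cases}(1,1)&\text{in case (i)},\\ (X\varphi,\ X\varphi+\ep X)&\text{in case (ii)}.\end{cases}
\]

\step{Step 1. The phases.}
For $\omega\in\Omega_+$ let $\tilde\omega=\omega-2(\omega\cdot\nu_0)\nu_0$. The map $\nu_0\mapsto\tilde\omega$ is a local diffeomorphism of the sphere where $\omega\cdot\nu_0>0$. So we may perturb $\nu_0$, without changing $\Omega_\pm$, to arrange that $\omega\ne\nu_0$ and $\sigma_{s_{\tilde\omega}}\neq0$ for all $\omega\in\Omega_+$. Choose a unit vector $\xi\perp\nu_0$ with $\omega\cdot\xi\neq0$ for all $\omega\in\Omega_+$. Let $x_0$ maximize $x\cdot\nu_0$ on $\Db$, so that $\nu(x_0)=\nu_0$, and put $z_0=(x_0,t_0)$ with $t_0=T/2$.

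Choose a smooth $\Phi$ near $z_0$ with
\[
\Phi=i\xi\cdot(x-x_0)-|z-z_0|^2\ \text{ on }\Sigma,\qquad d\Phi(z_0)=(\nu_0+i\xi)\cdot dx,
\]
such that $\ip{d\Phi}{d\Phi}$ vanishes to infinite order at $z_0$. This is possible by Borel's lemma: $d\Phi(z_0)$ is null and $\pa_\nu\Phi(z_0)=1$, so the eikonal equation determines the Taylor series of $\Phi$. In $Q$, near $z_0$, we have $\operatorname{Re}\Phi\le-c_0|z-z_0|^2$ with $c_0>0$. Let $g=\chi e^{\Phi/h}$, where the cutoff $\chi$ equals $1$ near $z_0$ and has small enough support. Since $\Phi_t(z_0)=0$, on $Q$ we have
\begin{equation}\label{eq:g}
|z-z_0|^k|g|\cleq h^{k/2},\qquad|\pa_t^kg|\cleq h^{-k/2},\qquad\|g\|_{C^k}\cleq h^{-k}.
\end{equation}

For $\omega\in\Omega_+$ let $\tilde s$ be the reflected phase near $z_0$. It is the real solution of $\ip{d\tilde s}{d\tilde s}=0$ with $\tilde s=s$ on $\Sigma$ and $d\tilde s(z_0)=dt-\tilde\omega\cdot dx$. Put
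\[
\gamma=\sigma_s/\ip{ds}{d\Phi},\qquad\tilde\gamma=\sigma_{\tilde s}/\ip{d\tilde s}{d\Phi}.
\]
At $z_0$ the denominators are $\pm\omega\cdot\nu_0+i\omega\cdot\xi$, which are linearly independent over $\R$. The numerators are real and $\sigma_{\tilde s}\neq0$. Hence $\tilde\gamma\neq0$ and $\gamma\neq\tilde\gamma$ near $z_0$.

\step{Step 2. Amplitudes which produce cancellation.}
Fix $\omega\in\Omega_+$. For $\varphi=s$ or $\tilde s$,
\begin{equation}\label{eq:conj}
h\ep\,e^{-\Phi/h-\varphi/\ep}\,\Box\,e^{\Phi/h+\varphi/\ep}=\mathcal M_\varphi+\frac\ep h\ip{d\Phi}{d\Phi},\qquad
\mathcal M_\varphi=2\ip{d\varphi}{d\Phi}+\ep\cT_\Phi+h\cT_\varphi+h\ep\Box .
\end{equation}
We construct $A=\sum_{j,k=0}^p\ep^jh^kA_{jk}(z)$ near $z_0$, and $\tilde A,P,\tilde P$ of the same form, so that modulo $\ep^{p+1}$ and $h^{p+1}$
\begin{gather}
(\cT_s+\ep\Box)A=0,\qquad(\cT_{\tilde s}+\ep\Box)\tilde A=0,\label{eq:A}\\
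\mathcal M_sP=X_sA,\qquad\mathcal M_{\tilde s}\tilde P=X_{\tilde s}\tilde A,\label{eq:P}\\
A+\tilde A=1,\qquad P+\tilde P=0\qquad\text{on }\Sigma.\label{eq:AP}
\end{gather}
We use induction on $j+k$. Equations \eqref{eq:P} say that $2P_{jk}-\gamma A_{jk}$ and $2\tilde P_{jk}-\tilde\gamma\tilde A_{jk}$ equal known functions. So \eqref{eq:AP} prescribes $A_{jk}+\tilde A_{jk}$ and $\gamma A_{jk}+\tilde\gamma\tilde A_{jk}$ on $\Sigma$. As $\gamma\ne\tilde\gamma$, this determines $A_{jk}$ and $\tilde A_{jk}$ on $\Sigma$. The transport equations \eqref{eq:A}, whose rays are transversal to $\Sigma$, then determine them nearby. The conditions \eqref{eq:AP} hold exactly, and $A_{00}(z_0)=\tilde\gamma/(\tilde\gamma-\gamma)\neq0$.

\step{Step 3. A background which produces the amplitude $A$.}
Fix $0<\delta<T/4$ with $x_0-r\omega\in D$ for $0<r\le\delta$ and $\omega\in\Omega_+$. Let $B_\omega\subset D\times(0,t_0-\delta/2)$ be a closed ball of small radius $r_0$ centred at $z_\omega=z_0-\delta(\omega,1)$. We take
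\[
\La=\Box-\sum_{\omega\in\Omega_+}\beta_\omega\,(\pa_t-\omega\cdot\nabla),\qquad\beta_\omega\in C_c^\infty(B_\omega).
\]
For each $\omega\in\Omega$, solve the transport equations given by \eqref{eq:prog} on all of $\R^{n+1}$. This yields $\alpha=\sum_{j\le p}\ep^j\alpha_j$, equal to $1$ for $t\le0$, with $\La(e^{s/\ep}\alpha)=O(|\ep|^p)$. We claim that the $\beta_\omega$ can be chosen, bounded in $C^\infty$ as $h\to0$, so that for $\omega\in\Omega_+$ and $j\le p$
\begin{equation}\label{eq:match}
\text{the coefficient of }\ep^j\text{ in }\alpha-A\text{ is }O(|z-z_0|^{3p+1-2j}).
\end{equation}

For small $r_0$, the line through $z_\omega$ and $z_0$ meets only the ball $B_\omega$, so each $\omega$ can be treated separately. Move the origin to $z_\omega$ and use the coordinates $s$, $r=(t+x\cdot\omega)/2$ and $y\in\omega^\perp$. Then $z_0$ is the point $r=\delta$, $s=0$, $y=0$, and near the line $\La=2(\pa_r-\beta)\pa_s-\Delta_y$.

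Let $\mathcal J$ be the finite dimensional algebra of polynomials in $\ep,s,y$ modulo the monomials $\ep^js^ky^\iota$ with $j>p$ or $2j+k+|\iota|>3p$. The operators $\ep\pa_s$ and $\ep\Delta_y$ act nilpotently on $\mathcal J$. Let $f(r)\in\mathcal J$ be the Taylor expansion of $(1+\ep\pa_s)\alpha$ at $s=0$, $y=0$. The transport equations become the ODE
\[
f'=(S+\beta)f,\qquad S=\tfrac\ep2\Delta_y(1+\ep\pa_s)^{-1},\qquad f=1\ \text{ for }r\ll0.
\]
Beyond the support of $\beta$ we have $f(r)=e^{rS}\mathcal O(\beta)$ for a constant $\mathcal O(\beta)\in\mathcal J$. By \eqref{eq:A}, the expansion of $(1+\ep\pa_s)A$ near $r=\delta$ is $e^{rS}f_*$ for some $f_*\in\mathcal J$. As $h\to0$, $f_*$ tends to an element with nonzero constant term. It suffices to solve $\mathcal O(\beta)=f_*$.

First let $\beta$ be a polynomial in $s,y$ with coefficients in $C_c^\infty(-1,1)$. We have $\mathcal O(0)=1$, and the derivative of $\mathcal O$ at $0$ is $\beta\mapsto\int e^{-rS}\beta(r)\,dr$. By prescribing moments in $r$, we see that its range contains
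\[
S^jw=(\ep/2)^j\Delta_y^jw+O(\ep^{j+1})
\]
for every $j$ and every polynomial $w(s,y)$. Since $n\ge2$, $\Delta_y$ is surjective on polynomials. Downward induction on $j$ shows that the range is all of $\mathcal J$. By the inverse function theorem, $\mathcal O$ maps a bounded set in a finite dimensional space of such $\beta$ onto a neighbourhood of $1$.

Replacing $\beta$ by $\kappa^{-1}\beta(r/\kappa,s/\kappa,y/\kappa)$ replaces $\mathcal O(\beta)$ by $\mathcal O(\beta)(\ep/\kappa,s/\kappa,y/\kappa)$. Also $f_*(\kappa\,\cdot)/f_*(0)\to1$ as $\kappa\to0$, uniformly for small $h$. So for a small fixed $\kappa$ we can attain $f_*/f_*(0)$ with $\beta$ supported in $|r|<\kappa$. Adding to $\beta$ a function in $C_c^\infty(-\kappa,\kappa)$ with integral $\log f_*(0)$ multiplies $\mathcal O(\beta)$ by $f_*(0)$. Finally we cut $\beta$ off near $s=0$, $y=0$, which does not affect the ODE. This proves the claim.

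\step{Step 4. The background solution near $z_0$.}
Let $\Ua_\mu$ be the solution $\Ua_F$ with $F(s)=e^{i\mu s}$, and let $\mathcal C$ be the part in $Q$ of the backward light cone with vertex $(x_0,t_0+r_0)$.

For the direction $\omega$, the function $\alpha-1$ is supported in the sets $B_{\omega'}+[0,\infty)(\omega,1)$, $\omega'\in\Omega_+$. If $\omega'\neq\omega$, the half line $z_{\omega'}+[0,\infty)(\omega,1)$ meets the backward cone of $z_0$ only at $z_{\omega'}$, by the strict triangle inequality. If $\omega'=\omega$, it meets that cone in the segment $[z_\omega,z_0]$. By compactness, the following hold for $r_0$ small enough, depending only on the geometry.

If $\omega\in\Omega_-$, then $\alpha=1$ on $\mathcal C\cap\Sigma$ and near $z_0$. In this case put $V=e^{s/\ep}\alpha$.

If $\omega\in\Omega_+$, then $\alpha=1$ on $\mathcal C\cap\Sigma$ outside a neighbourhood of $z_0$ which shrinks with $r_0$. Let $\tilde\alpha=\sum_{j\le p}\ep^j\tilde\alpha_j$ solve the second equation in \eqref{eq:A} near $z_0$, with $\tilde\alpha=1-\alpha$ on $\Sigma$. The reflected rays enter $D$ as $t$ increases, and $t\le t_0+r_0$ on $\mathcal C$. So the support of $\tilde\alpha$ in $\mathcal C$ is also close to $z_0$, and $\tilde\alpha$ extends by zero to $\mathcal C$. Put $V=e^{s/\ep}\alpha+e^{\tilde s/\ep}\tilde\alpha$. By \eqref{eq:A}, \eqref{eq:AP} and induction on $j$, \eqref{eq:match} also holds for $\tilde\alpha-\tilde A$.

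In both cases, within $\mathcal C$, the function $V$ has the same initial and boundary values as $\Ua_\mu$, and $\La V=O(|\ep|^p)$. Hence
\begin{equation}\label{eq:V}
\|\Ua_\mu-V\|_{H^1(\mathcal C)}\cleq|\ep|^p,\qquad|\mu|\ge1 .
\end{equation}
We take the support of $\chi$ in $Q$ to lie in $\mathcal C\cap\{|t-t_0|<\delta/2\}$ and in all the neighbourhoods of $z_0$ used above.

\step{Step 5. The linearized response is small.}
Let $f_\mu=gX\Ua_\mu$ and $Z_\mu=\Ea f_\mu$. Since $\La=\Box$ for $t\ge t_0-\delta/2$, we have $\Box Z_\mu=f_\mu$. We claim that
\begin{equation}\label{eq:Z}
\|[Z_\mu,\pa_tZ_\mu](\cdot,T)\|_{L^2(D)}\cleq(1+|\mu|)h^{p/2},\qquad\mu\in\R,\quad\omega\in\Omega .
\end{equation}

Suppose first that $|\mu|\ge h^{-1/2}$. If $\omega\in\Omega_-$, we are in case (ii) and $gXV=0$, so \eqref{eq:Z} follows from \eqref{eq:V}. If $\omega\in\Omega_+$, set $Y=hg(e^{s/\ep}P+e^{\tilde s/\ep}\tilde P)$, with an extra factor $\ep$ in case (i). Then $Y$ vanishes on $\Sigma$, for $t\le0$ and near $t=T$. By \eqref{eq:g}, \eqref{eq:conj} and \eqref{eq:P},
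\[
\Box Y=gX(e^{s/\ep}A+e^{\tilde s/\ep}\tilde A)+O(|\mu|h^{p/2}).
\]
By \eqref{eq:match} and \eqref{eq:g} we may replace $A,\tilde A$ by $\alpha,\tilde\alpha$, with an error of the same size. With \eqref{eq:V} this gives $\|\Box(Z_\mu-Y)\|_{L^2}\cleq|\mu|h^{p/2}$, and \eqref{eq:E2} gives \eqref{eq:Z}.

Now suppose $|\mu|\le h^{-1/2}$. By \eqref{eq:E2}, $|X\Ua_\mu|_k(t)\cleq h^{-(k+1)/2}$ for every $k$. Let $\Lambda$ be the square root of the Dirichlet operator $-\Delta$ on $D$. By Duhamel's formula it suffices to show that $\int e^{\pm it\Lambda}f_\mu(\cdot,t)\,dt=O(h^\infty)$ in $L^2(D)$.

On the spectral subspace $\Lambda\ge h^{-2/3}$, integrate by parts $k$ times in $t$. By \eqref{eq:g} the result is $O(h^{k/6-1/2})$. A unit vector $v$ in the subspace $\Lambda<h^{-2/3}$ satisfies $\|v\|_{H^k}\cleq h^{-2k/3}$. Take a vector field $\mathcal V$ in $x$, tangent to $\pa D$ and equal to $\xi$ at $x_0$. Then $e^{\Phi/h}=h(\mathcal V\Phi)^{-1}\mathcal Ve^{\Phi/h}$ on $\supp\chi$. Integrating by parts $k$ times, with no boundary terms, gives $\int_Df_\mu v\,dx=O(h^{k/3-1/2})$. As $k$ is arbitrary, \eqref{eq:Z} is proved.

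\step{Step 6. Proof of (i) and (ii).}
Let $\mathbf Z(\tau)\in L^2(D)\times H^{-1}(D)$ be the Cauchy data at $t=T$ of $\Ea(gX\Ua(\cdot\,;\omega,\tau))$. By Proposition \ref{prop:U} and \eqref{eq:E1}, $\mathbf Z$ is $\frac12$-H\"older with constant $O(h^{-1})$. Its mollification at scale $\kappa<1$ is the Cauchy data of $\Ea(gX\Ua_F)$, where $F$ is a mollified step with $\|F\|_{C^2}\cleq\kappa^{-2}$. We may cut $F$ off outside $[-R,T+R]$, and then $\int(1+|\mu|)|\hat F|\,d\mu\cleq\kappa^{-2}$. By \eqref{eq:Z}, with $\kappa=h^{p/5}$,
\[
\|\mathbf Z(\tau)\|\cleq\kappa^{1/2}h^{-1}+\kappa^{-2}h^{p/2}\cleq h^{p/10-1}.
\]
Put $\lambda=h^{p/10}$ and $\cL=\La+\lambda gX$. All coefficients are bounded in $C^N$ if $p\ge10(N+1)$. The identity $\bar U=-\lambda\Ea(gXU)$ shows that $\bar U=O(\lambda/h)$ in the norm of \eqref{eq:E1}. Substituting $U=\Ua+\bar U$ in the same identity, we get
\[
\cD\cleq\lambda h^{p/10-1}+(\lambda/h)^2\cleq\lambda^2h^{-2}.
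\]

In case (i), $\bar q=\lambda g$. In case (ii), $d\bar\eta=\lambda\,dg\wedge\eta_0$ for a real constant one-form $\eta_0\ne0$, and $d\Phi(z_0)\wedge\eta_0\neq0$ because $\nu_0$ and $\xi$ are independent. As $h\to0$, $g(z_0+hw)\to e^{d\Phi(z_0)w}$ smoothly on compact sets of $w$. Test against $\phi((z-z_0)/h)$, for a suitable fixed $\phi$ compactly supported in the open half space on the side of $D$. This shows that the $H^{-m}$ norm of $\bar q$, or of $d\bar\eta$, is at least a constant times $\lambda h^{m+n+1}$. If $p$ is so large that $(2\theta-1)p/10>m+n+3$, this is not $O(\cD^\theta)$.

\step{Step 7. Proof of (iii).}
Take $\omega=e^n$, $x_0=\nu_0=(e^1+e^n)/\sqrt2$ and $X=1$. Let $(\varrho,\vartheta)$ be polar coordinates in the $(x_1,x_2)$ plane, and let $O$ be the orbit of $z_0$ under rotations of this plane. We repeat the construction symmetrically, with invariant cutoffs and with $\operatorname{dist}(z,O)$ in place of $|z-z_0|$.

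In Step 1, let $1/h$ be an integer and $\Phi=i\vartheta+\Phi_0$. Here $\Phi_0$ is real and invariant, equals $-\operatorname{dist}(z,O)^2$ on $\Sigma$, has $\pa_\nu\Phi_0=\sqrt2$ on $O$, and solves $\ip{d\Phi_0}{d\Phi_0}+\varrho^{-2}=0$ to infinite order on $O$. At $z_0$ we have $\tilde\gamma=-\gamma\neq0$. All the operators in Step 2 have real invariant coefficients when acting on invariant functions. So the $A_{jk}$ are real and invariant, and $A_{00}(z_0)=\frac12$.

In Step 3, work over $\R$ with $y=(\varrho-2^{-1/2},x_3,\dots,x_{n-1})$. The operator $\Delta_y$ acquires the extra term $(2^{-1/2}+y_1)^{-1}\pa_{y_1}$, which becomes $\kappa(2^{-1/2}+\kappa y_1)^{-1}\pa_{y_1}$ after rescaling. The rescaled map $\mathcal O$ depends smoothly on $\kappa$ and is a submersion at $\beta=0$ when $\kappa=0$. So its image contains a fixed neighbourhood of $1$ for all small $\kappa$. As $f_*(0)>0$, we obtain a real invariant $\beta$ supported near the orbit of $z_\omega$.

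This orbit meets the backward cone of $z_0$ only at $z_\omega$. Hence Step 4 applies near $z_0$, and by symmetry near $O$. Step 5 applies with $\mathcal V=\pa_\vartheta$. Since $\La$ and $\Ua$ are real, we may replace $g$ by $\operatorname{Re}g$ in Step 6. \qed

\section{Proof of Theorem \ref{thm:sharp}}

Let $k=1$ in (i) and $k=n+1$ in (ii). Almost every $\Omega$ is in general position, so we assume this.

\step{Necessity.}
Suppose fewer than $k$ directions satisfy $\omega\cdot\nu_0<0$. The directions orthogonal to $\nu_0$ are linearly independent, so a small perturbation of $\nu_0$ makes $\omega\cdot\nu_0>0$ for all of them. Then $\Omega_-$ has fewer than $k$ elements, and Theorem \ref{thm:unstable} shows that $\Omega$ is not stable.

\step{The number of directions.}
Suppose every open hemisphere contains at least $k$ directions. Then $\Omega$ spans $\R^n$. Choosing $\nu_0$ orthogonal to $n-1$ directions and counting in the two hemispheres gives $|\Omega|\ge2k+n-1$. Conversely, Gale's lemma \cite{Ga} states that there are $2k+n-1$ points on $S^{n-1}$ with at least $k$ of them in every open hemisphere. By compactness this property persists under small perturbations, so it holds on a set of positive measure. The last assertion of the theorem therefore follows from (i), (ii) and the necessity just proved.

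\step{Sufficiency.}
Under the hemisphere condition, each point of $\pa D$ is illuminated by at least $k$ directions. If $D$ is convex, all directions illuminate all interior points, and Theorems \ref{thm:q} and \ref{thm:abc} apply. For general $D$, note that $|\Omega|-n\ge k$. So it suffices to show that, for almost every $(n+1)$-tuple of directions, every point of $D$ is illuminated by at least one of them.

Let $Y$ be a $j$-dimensional manifold and $x:Y\to D$ a smooth map. On $Y\times\pa D$ define
\[
\pi(w,y)=\frac{x(w)-y}{|x(w)-y|}\in S^{n-1},\qquad f(w,y)=\nu(y)\cdot(x(w)-y).
\]
If $\omega$ does not illuminate $x(w)$, then $(w,y)\in Y_\omega:=\{\pi=\omega,\ f=0\}$ for some $y$. At a point where $f=0$, the vector $\nu(y)$ is tangent to the sphere at $\pi$, and $\nu(y)\cdot d\pi=d_wf/|x(w)-y|$. So every point with $f=0$ and $df=0$ is a critical point of $\pi$.

By Sard's theorem, almost every $\omega$ is a regular value both of $\pi$ and of its restriction to the hypersurface $\{f=0,\ df\neq0\}$. For such $\omega$, $Y_\omega$ is a manifold of dimension $j-1$, and is empty if $j=0$. It maps smoothly to $D$ by $(w,y)\mapsto x(w)$. Starting with $Y=D$ and repeating this $n+1$ times, we reach the empty set. The tuples for which the last set is nonempty form a $\sigma$-compact set, so Fubini's theorem shows that they have measure zero. \qed

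\section{The representation by products of solutions}\label{sec:rep}

We prove Proposition \ref{prop:rep}. We give the proof of (ii) and describe at the end the simplifications for (i).

Each construction below is \emph{controlled}, in the following sense. For every $k$ there are $k'$ and $N$, depending only on $k$ and the geometry, such that the output can be chosen with $C^k$ norm at most $C$ times the $C^{k'}$ norm of the input. Here $C$ is uniform for coefficients bounded in $C^N$. A composition of a fixed number of controlled constructions is controlled, and this gives the bounds in the proposition.

Fix $x_0\in K$ and a set $\Omega_0\subset\Omega$ of $n+1$ affinely independent directions illuminating it. Choose $r>0$ so that Proposition \ref{prop:front} holds with $7r$ in place of $r$ for each $\omega\in\Omega_0$. If $x_0\in D$, we also require $B(x_0,4r)\subset D$. If $x_0\in\pa D$, we require that within $B(x_0,4r)$, for each $\omega\in\Omega_0$, the domain $D$ is the region above a smooth graph over $\omega^\perp$. Given $t_0\in[0,T)$, put $t_1=\min(t_0+2r,T)$ and
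\[
\Gamma=\{z\in Q:\ t_0\le t\le t_1,\ |x-x_0|\le r+t-t_0\}.
\]
The function $s_\omega$ varies by at most $6r$ on $\Gamma$. In Steps 1 and 2 we work in $t\le t_1$. Let $\mathcal G$ be the space of smooth functions supported in $\Gamma$ and vanishing on $\Sigma$. The operator $\cE'$ maps smooth functions supported in $\Gamma$ into $\mathcal G$.

\step{Step 1. Solutions with a given trace on the front.}
Fix $\omega\in\Omega_0$ and let $\cT=2(\pa_t+\omega\cdot\nabla+a+\omega\cdot b)$. If $f$ is smooth and supported in $\Gamma$, then $\cT g=f$ has a solution $g\in\mathcal G$, obtained by integrating forward along the rays. Indeed, by the choice of $r$, these rays cross $\Sigma$ near $x_0$ only transversally and inwards, and once in $\Gamma$ they stay there until $t=t_1$.

Given $g\in\mathcal G$, define $g_j\in\mathcal G$ by $g_0=g$ and $\cT g_{j+1}=-\cL'g_j$. Form the Borel sum
\[
W_0(z,\tau)=\sum_{j\ge0}\chi\Big(\frac{s-\tau}{\delta_j}\Big)\,g_j(z)\,\frac{(s-\tau)^j}{j!},
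\]
where $\chi\in C_c^\infty(-1,1)$ equals $1$ near $0$. To control the $C^k$ norm, take $\delta_j=1$ for $j\le k$. For $j>k$, take $\delta_j\le1$ so small that the $j$th term has $C^{j-1}$ norm at most $2^{-j}\|g\|_{C^0}$.

By \eqref{eq:prog} for $\cL'$, the function $\cL'W_0$ vanishes to infinite order on $\tau=s$. So
\[
G=H(\tau-s)\,\cL'W_0,\qquad W=\cE'G
\]
are smooth in $(z,\tau)$. We have $W(\cdot,\tau)\in\mathcal G$, $\cL'W=0$ for $\tau\le s$, and $W=0$ unless $\min_\Gamma s\le\tau\le\max_\Gamma s+1$. The difference $W_0-W=\cE'(H(s-\tau)\cL'W_0)$ vanishes for $s\le\tau$, by finite speed of propagation. Hence $W(z,s(z))=g(z)$.

For $\mu\in\R$ put $w=\int_{-\infty}^{s}We^{i\mu\tau}d\tau$. The covector $ds$ is constant and null, and $\pa_t+\omega\cdot\nabla$ is tangent to $\tau=s$. So differentiation gives $\cL'w=e^{i\mu s}\cT g$. Since $w\in\mathcal G$,
\begin{equation}\label{eq:moment}
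\int_{-\infty}^{s}W(z,\tau)e^{i\mu\tau}\,d\tau=\cE'\big(e^{i\mu s}\cT g\big).
\end{equation}

\step{Step 2. A Volterra equation.}
On the support of $W$ we have $|x-x_0|\le3r$ and $\tau\ge s-6r$. By Proposition \ref{prop:front},
\begin{equation}\label{eq:split}
\int W\,d_z\Ua\,d\tau=\acute\alpha\,g\,ds+\int_{-\infty}^sW(z,\tau)\,\kappa(z,\tau)\,d\tau,\qquad\kappa=d_z\acute u .
\end{equation}
Extend $\kappa$ smoothly across $\tau=s$ by Seeley's extension operator, and cut it off away from the support of $W$. We can then write $\kappa=\int\hat\kappa(z,\mu)e^{i\mu\tau}d\mu$, where every $z$ derivative of $\hat\kappa$ decays rapidly in $\mu$. By \eqref{eq:moment}, the last term in \eqref{eq:split} is
\[
\mathcal K_\omega g=\int\hat\kappa(\cdot,\mu)\,\cE'\big(e^{i\mu s}\cT g\big)\,d\mu ,
\]
a one-form with components in $\mathcal G$. By \eqref{eq:E2}, $\cE'$ regains the derivative lost by $\cT$, and $\hat\kappa$ absorbs the powers of $\mu$. Thus
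\begin{equation}\label{eq:volt}
|\mathcal K_\omega g|_k(t)\cleq\int_{t_0}^t|g|_k(t')\,dt',\qquad k\ge1 .
\end{equation}

Let $J$ have components in $\mathcal G$, and consider the system
\begin{equation}\label{eq:system}
\sum_{\omega\in\Omega_0}\big(\acute\alpha_\omega\,g_\omega\,ds_\omega+\mathcal K_\omega g_\omega\big)=J .
\end{equation}
By affine independence, the $ds_\omega$, $\omega\in\Omega_0$, form a basis of covectors, and $1/\acute\alpha_\omega$ has bounded derivatives. So we can solve \eqref{eq:system} by iteration. By \eqref{eq:volt}, the $j$th term of the Neumann series is bounded by $(C_k^{j+1}/j!)\sup_t|J|_k$ in the norm $\sup_t|\cdot|_k$, for every $k\ge1$. This gives a controlled solution $g_\omega\in\mathcal G$.

\step{Step 3. The local representation.}
Let $(\rho,J)$ be admissible and supported in $B(x_0,r)\times[t_0,T]$. Solve \eqref{eq:system}, and let $G_\omega$ be the source built from $g_\omega$ in Step 1. Choose a smooth $\zeta(t)$ equal to $1$ for $t\le t_0+r$ and to $0$ for $t\ge t_0+3r/2$. On all of $Q$ put $W_\omega=\cE'(\zeta G_\omega)$ for $\omega\in\Omega_0$, and $W_\omega=0$ for the other directions.

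This is a test family, and $J[\bW]=J$ for $t\le t_0+r$. In the same time range, \eqref{eq:cons} shows that $\rho[\bW]-\rho$ solves a homogeneous wave equation with zero initial and boundary values. Hence
\begin{equation}\label{eq:local}
(\rho[\bW],J[\bW])=(\rho,J)\qquad\text{on }Q\cap\{t\le t_0+r\}.
\end{equation}
At later times $\bW$ meets the reflected parts of $\Ua$. All we need there is that $(\rho[\bW],J[\bW])$ is admissible and controlled, which holds by Proposition \ref{prop:U} and \eqref{eq:cons}.

\step{Step 4. Localization and iteration.}
By compactness, there are finitely many $x_i\in K$, with radii $r_i$ as above, and $\chi_i\in C^\infty(\Db)$ supported in $B(x_i,r_i)$, with $\sum\chi_i=1$ near $K$. We can arrange that $\pa_\nu\chi_i=0$ on $\pa D$. To do so, take $\chi_i=\phi_i\prod_{j<i}(1-\phi_j)$, with cutoffs $\phi_i$ which are independent of the normal coordinate near $\pa D$. Put $r_*=\min r_i$. This number does not depend on $t_0$ or on the coefficients.

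Let $(\rho,J)$ be admissible and zero for $t\le t_0$, and let $I$ be given by \eqref{eq:I}. Define
\[
\rho_i=\chi_i\rho,\qquad I_i=\chi_iI+w_i\,dt,\qquad(\pa_t+\bar a)w_i=-\ip{d\chi_i}{I},\qquad w_i=0\ \text{ for }t\le t_0 .
\]
Then $(\rho_i,I_i)$ satisfies \eqref{eq:cons2}, and the corresponding one-form is $J_i=\chi_iJ+\frac12(\rho\,d\chi_i-w_i\,dt)$. On $\Sigma$ the form $I=d\rho$ is conormal, so $\ip{d\chi_i}{I}=0$ and hence $w_i=0$ there. Thus $(\rho_i,J_i)$ is admissible and supported in $B(x_i,r_i)\times[t_0,T]$. Moreover $\sum_i(\rho_i,J_i)=(\rho,J)$ over $K$.

Apply Step 3 to each $(\rho_i,J_i)$, and let $\bW$ be the sum of the resulting test families. By \eqref{eq:local}, the admissible pair
\[
\sum_i(\rho_i,J_i)-(\rho[\bW],J[\bW])
\]
vanishes for $t\le t_0+r_*$. Over $K$ it equals $(\rho,J)-(\rho[\bW],J[\bW])$. Start with $t_0=0$ and repeat the procedure with this remainder. After $\lceil T/r_*\rceil$ steps the remainder is zero, and the sum of the test families proves (ii).

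For (i), let $\Omega_0$ consist of one illuminating direction, and replace \eqref{eq:split} by
\[
\int(\pa_\tau W)\,\Ua\,d\tau=\acute\alpha\,g-\int_{-\infty}^sW\,\acute u_\tau\,d\tau .
\]
Step 2 with $\kappa=-\acute u_\tau$ solves $\acute\alpha g+\mathcal K_\omega g=\rho$. The test family of Step 3 then satisfies $\rho[\pa_\tau\bW]=\rho$ for $t\le t_0+r$. In Step 4 we use $\rho_i=\chi_i\rho$ and the test families $\pa_\tau\bW$. \qed

\section{The forward problem}

\subsection{Proof of Proposition \ref{prop:U}}
The solution of \eqref{eq:U} is $U=H(s-\tau)-\cE\cL H(s-\tau)$, where
\[
\cL H(s-\tau)=-2(a+\omega\cdot b)\,\delta(s-\tau)+qH(s-\tau).
\]
The function $H(s-\tau)$ is bounded and $\frac12$-H\"older in $t$ and $\tau$ with values in $L^2(D)$. So the same is true of $\delta(s-\tau)=-\omega\cdot\nabla H(s-\tau)$ with values in $H^{-1}(D)$. The first assertion follows from \eqref{eq:E1}, and $\int F'U\,d\tau=F(s)-\cE\cL F(s)=U_F$ by linearity.

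By \eqref{eq:E2} and Sobolev embedding, $\|U_F\|_{C^k}\cleq\|F\|_{C^{k+n+1}}$. Thus $U(z,\cdot)$ is a distribution in $\tau$ which depends smoothly on $z\in Q$. Write $W$ as a fixed cutoff in $\tau$ times a Fourier series in $\tau$, and apply this bound to each term. This gives the smoothness, the Leibniz rule and the $C^k$ bound.

If $F$ is supported in $[\tau_0,\infty)$, then $U_F$ is supported in $s\ge\tau_0$, by finite speed of propagation. So $\pa_z^\beta U(z,\cdot)$ is supported in $\tau\le s(z)$. A test function vanishing on this half line is a limit of its right translates, whose supports miss the half line. This proves the last assertion. \qed

\subsection{Proof of Proposition \ref{prop:front}}
Write $x_0=y_0+\ell_0\omega$ as in the definition of illumination. For small $\delta>0$, the tube
\[
\mathcal N=\{y+\ell\omega:\ y\in\pa D,\ |y-y_0|<\delta,\ 0\le\ell<\ell_0+\delta\}
\]
is relatively open in $\Db$, has $(y,\ell)$ as smooth coordinates, and meets $\pa D$ only where $\ell=0$. Over $\mathcal N$ define
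\[
\alpha_0(x,t)=\exp\int_{-\ell(x)}^0(a+\omega\cdot b)(x+\sigma\omega,t+\sigma)\,d\sigma,
\]
and solve $2(\pa_t+\omega\cdot\nabla-a-\omega\cdot b)\alpha_{j+1}=-\cL\alpha_j$ with $\alpha_{j+1}=0$ on $\ell=0$. For $t\le0$ we have $\alpha_0=1$ and $\alpha_j=0$, $j\ge1$.

Take $\chi\in C_c^\infty(\mathcal N)$ equal to $1$ near the segment $[y_0,x_0]$. The support of $\nabla\chi$ misses the half line $x_0-[0,\infty)\omega$. So there is an $r>0$ such that, for $x\in\Db$ with $|x-x_0|<r$, we have $\chi(x)=1$ and
\begin{equation}\label{eq:delay}
|x-x'|-(x-x')\cdot\omega\ge r\qquad\text{for all }x'\in\supp\nabla\chi .
\end{equation}

Let $F$ be smooth and supported in $[\tau_0,\infty)$, and let $F_j$ be its $j$th antiderivative vanishing near $-\infty$. Put $Y=U_F-\sum_{j\le p}\alpha_jF_j(s)$. By \eqref{eq:prog},
\[
\chi Y=\cE\big([\cL,\chi]Y\big)-\cE\big(\chi(\cL\alpha_p)F_p(s)\big).
\]
The source $[\cL,\chi]Y$ is supported where $x\in\supp\nabla\chi$ and $s\ge\tau_0$. By \eqref{eq:delay} and finite speed of propagation, the first term vanishes where $|x-x_0|<r$ and $s<\tau_0+r$. Since $F$ and $\tau_0$ are arbitrary,
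\[
U=\sum_{j\le p}\alpha_j\frac{(s-\tau)_+^j}{j!}-\cE\Big(\chi(\cL\alpha_p)\frac{(s-\tau)_+^p}{p!}\Big)\qquad\text{for }|x-x_0|<r,\ \tau>s-r .
\]
The last term vanishes for $\tau\ge s$. By \eqref{eq:E2} and Sobolev embedding it is of class $C^{p-n-2}$ in $(z,\tau)$, with a bound involving finitely many derivatives of the coefficients. As $p$ is arbitrary, the proposition follows with $\alpha=\alpha_0$. \qed

\begin{thebibliography}{99}
\bibitem{BB} M. Bellassoued and I. Ben A\"icha, Stable determination outside a cloaking region of two time-dependent coefficients in an hyperbolic equation from Dirichlet to Neumann map, arXiv:1605.03466.
\bibitem{BK} A. L. Bukhgeim and M. V. Klibanov, Global uniqueness of a class of multidimensional inverse problems, Soviet Math. Dokl. 24 (1981).
\bibitem{Co} J.-M. Coron, \emph{Control and Nonlinearity}, American Mathematical Society, 2007.
\bibitem{Ev} L. C. Evans, \emph{Partial Differential Equations}, 2nd ed., American Mathematical Society, 2010.
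\bibitem{FIKO} A. Feizmohammadi, J. Ilmavirta, Y. Kian and L. Oksanen, Recovery of time-dependent coefficients from boundary data for hyperbolic equations, J. Spectr. Theory 11 (2021), 1107--1143.
\bibitem{FK} A. Feizmohammadi and Y. Kian, Global recovery of a time-dependent coefficient for the wave equation from a single measurement, arXiv:2002.11598.
\bibitem{FO} S. Filippas and L. Oksanen, Stability for a formally determined Lorentzian inverse problem, arXiv:2610.10413.
\bibitem{Ga} D. Gale, Neighboring vertices on a convex polyhedron, in \emph{Linear Inequalities and Related Systems}, Ann. of Math. Studies 38, Princeton University Press, 1956.
\bibitem{Is} V. Isakov, Completeness of products of solutions and some inverse problems for PDE, J. Differential Equations 92 (1991).
\bibitem{Ki} Y. Kian, Stability in the determination of a time-dependent coefficient for wave equations from partial data, arXiv:1406.5734.
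\bibitem{KRS1} V. P. Krishnan, Rakesh and S. Senapati, Stability for a formally determined inverse problem for a hyperbolic PDE with space and time dependent coefficients, SIAM J. Math. Anal. 53 (2021); arXiv:2010.11726.
\bibitem{KRS2} V. P. Krishnan, Rakesh and S. Senapati, Point sources and stability for an inverse problem for a hyperbolic PDE with space and time dependent coefficients, arXiv:2203.05771.
\bibitem{LLT} I. Lasiecka, J.-L. Lions and R. Triggiani, Non homogeneous boundary value problems for second order hyperbolic operators, J. Math. Pures Appl. 65 (1986).
\bibitem{MPS} C. J. Mero\~no, L. Potenciano-Machado and M. Salo, The fixed angle scattering problem with a first order perturbation, arXiv:2009.13315.
\bibitem{ORS1} L. Oksanen, Rakesh and M. Salo, Rigidity in the Lorentzian Calder\'on problem with formally determined data, arXiv:2409.18604.
\bibitem{ORS2} L. Oksanen, Rakesh and M. Salo, Semiglobal uniqueness for the Lorentzian Calder\'on problem, arXiv:2608.13116.
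\bibitem{RS} Rakesh and M. Salo, The fixed angle scattering problem and wave equation inverse problems with two measurements, Inverse Problems 36 (2020).
\bibitem{Ra} J. Ralston, Gaussian beams and the propagation of singularities, in \emph{Studies in Partial Differential Equations}, MAA Stud. Math. 23, 1982.
\end{thebibliography}

\end{document}
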